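\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[Th]{Remark}

\title[Projections of the unitary Brownian motion]{Optimal Gaussian approximation of the projections of the Brownian motion on large unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take any $k$ real linear combinations of the entries of a Brownian motion on the group of $n\times n$ unitary matrices, each involving arbitrarily many times. We prove that their joint law is within $Ck^{3/4}/\sqrt n$ of a Gaussian law in total variation, with no hypothesis on the coefficients or on the times. This bound is optimal, and we identify the leading term. For combinations of the entries at a single time $t$, the optimal bound is $C(e^{-t/2}k^{3/4}/\sqrt n+k/n)$. As an application, we find the order of the distance from a $p\times p$ corner to its Gaussian approximation, uniformly in $p$, $t$ and $n$.
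\end{abstract}
\maketitle

\section*{Introduction}

Let $(U_t)_{t\ge0}$ be the Brownian motion on the group of $n\times n$ unitary matrices. For large $n$, the fluctuations of its spectrum are described by L\'evy and Ma\"\i da \cite{LM} and by Dahlqvist \cite{D}. Those of its entries are the subject of a theorem of Benaych-Georges \cite{BG}. For a fixed number of matrices $A$ whose normalized traces of orders one and two converge, he shows that the processes $\Tr[A(e^{t/2}U_t-I)]$, on any time scale and suitably normalized, converge weakly to a Gaussian process. That theorem gives no rate and does not let the number of matrices grow. Here we determine how many linear combinations of the entries can be observed before the Gaussian approximation fails, and how accurate it is until then.

Our main result is that any $k$ linear statistics of the whole path are within $Ck^{3/4}/\sqrt n$ of a Gaussian vector in total variation (Theorem \ref{main}). The constant is universal. In particular, it does not depend on the number or the position of the times involved, although the covariance degenerates near time zero. We also give an Edgeworth expansion whose error is the square of this bound.

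Secondly, for statistics of a single matrix $U_t$, we find how the bound improves with $t$ (Theorem \ref{onetime}). Finally, the corners of $U_t$ attain both bounds (Theorem \ref{corner}). Thus all families of $k$ statistics of the path are asymptotically Gaussian if and only if $k=o(n^{2/3})$.

Three lines of earlier work are related to these results.

{\it Haar distributed matrices:} Chatterjee and Meckes \cite{CM} proved a Wasserstein bound $Ck/n$ for $k$ linear statistics of a Haar matrix. In total variation, a $p\times q$ block of a Haar orthogonal matrix is asymptotically Gaussian when $pq=o(n)$, and this order is sharp, by the works of Jiang \cite{J}, Jiang and Ma \cite{JM} and Stewart \cite{S}.

{\it Matrices invariant under conjugation:} The closest quantitative result is due to E. and M. Meckes \cite{MM20}. For one Hermitian matrix with a bounded, nondegenerate spectrum and Haar distributed eigenvectors, they obtain a Wasserstein bound $Ck/\sqrt n$. It is useful for $k=o(\sqrt n)$, and applies for instance to the Hermitian part of $U_t$ at one time. We borrow their idea of conditioning on the conjugacy class, and apply it to the whole path. The traces, which are invariant under conjugation, need a separate argument.

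{\it Wishart matrices:} For small $t$, the Hermitian part of $I-U_t$ resembles a Wishart matrix. A $p\times p$ Wishart matrix with $n$ degrees of freedom is asymptotically Gaussian exactly when $p^3=o(n)$ \cite{JL,BDER}. Theorem \ref{corner} describes the passage from this threshold to the Haar threshold $p^2=o(n)$.

Our proofs use Stein's method with an iterated carr\'e du champ, and Malliavin's integration by parts, in the spirit of \cite{NP}. The stability of linear statistics under the carr\'e du champ was exploited for $\beta$-ensembles in \cite{AHMP}. The exponent $3/4$ comes from a matrix version of the classical bound $Ck^{3/2}$ on the number of triangles in a graph with $k$ edges.

\subsection*{Notation}
The unitary group is $\Un$ and the matrix units are $E_{xy}$. We set $\tr=\Tr/n$ and $A^0=A-\tr(A)I$, and write $A=\Re A+i\Im A$ with $\Re A,\Im A$ Hermitian. The operator norm is $\|\cdot\|$, the Euclidean norm of a vector, matrix or tensor is $|\cdot|$, and $\|Q\|_p$ is the $L^p$ norm of $|Q|$. For a family $(A_i)_{i\le k}$ and $\theta\in\R^k$, we put $A_\theta=\sum\theta_iA_i$. The constants $c,C,n_0$ are positive and universal unless stated otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

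The total mass of a signed measure is $\|\cdot\|_\var$. For a random vector $F$, we denote by $\Delta(F)$ the total variation distance $\frac12\|\cdot\|_\var$ from its law to the Gaussian law with the same mean and covariance. Affine maps do not increase $\Delta$. We call $F$ {\it standardized} if it is centered with covariance $I$. The standard Gaussian law is $\gamma$, and $Z$ is a vector with law $\gamma$, independent of everything else. For a symmetric tensor $\kappa$ of order three, let
$$\Psi_\kappa(x)=\frac16\sum_{i,j,l}\kappa_{ijl}(x_ix_jx_l-3\delta_{ij}x_l),\qquad\gamma_\kappa=(1+\Psi_\kappa)\gamma.$$
We have $\E\Psi_\kappa(Z)^2=|\kappa|^2/6$, hence $\E|\Psi_\kappa(Z)|\asymp|\kappa|$ by Gaussian hypercontractivity.

\section{Statement of the results}

\subsection{The Brownian motion and its linear statistics}
We use the normalization of \cite{BG}. Let $(H_t)$ be a standard Brownian motion on the $n\times n$ Hermitian matrices, for the scalar product $n\Tr(AB)$, and let
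$$\ud U_t=i\,\ud H_t\,U_t-\tfrac12U_t\,\ud t,\qquad U_0=I.$$
A {\it linear statistic of the path} is a random variable $b+\sum_{r=1}^m\Re\Tr(A_rU_{t_r})$. The real number $b$, the integer $m$, the times $t_r$ and the complex matrices $A_r$ are deterministic and otherwise arbitrary.

\subsection{Statistics of the whole path}

\begin{Th}\label{main}
For all $n,k\ge1$, every vector $F$ of $k$ linear statistics of the path satisfies
$$\Delta(F)\le C\,\frac{k^{3/4}}{\sqrt n}.$$
Moreover, suppose that $F$ is standardized, $n\ge n_0$ and $k\le n^{2/3}$, and let $\kappa_{ijl}=\E F_iF_jF_l$. Then
$$|\kappa|\le C\,\frac{k^{3/4}}{\sqrt n}\qquad\text{and}\qquad\|\Law(F)-\gamma_\kappa\|_\var\le C\,\frac{k^{3/2}}n.$$
\end{Th}

In the second situation, $\Delta(F)$ therefore equals $\frac12\E|\Psi_\kappa(Z)|\asymp|\kappa|$, up to an error $Ck^{3/2}/n$.

\begin{rmq}
The processes of \cite{BG} have coordinates
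$$\alpha_n^{-1/2}\Tr[A(e^{s/2}U_s-I)],\qquad s=\log(\alpha_nt+1).$$
By Theorem \ref{main}, their finite dimensional marginals are Gaussian up to an error of order $n^{-1/2}$ in total variation, whatever $\alpha_n$ and the matrices are. The bracket of such a coordinate with its conjugate is $t\tr(AA^*)$. The hypotheses of \cite{BG} thus serve only to give tightness and the convergence of the covariances, and the main theorem of that paper follows. For an arbitrary initial law, Theorem \ref{main} applies conditionally on $U_0$, which can be absorbed in the $A_r$.
\end{rmq}

\subsection{The particular case of a single time}

\begin{Th}\label{onetime}
For all $n,k\ge1$ and $t>0$, every vector $F$ of $k$ statistics of the form $\Re\Tr(AU_t)$ satisfies
$$\Delta(F)\le C\Big(e^{-t/2}\frac{k^{3/4}}{\sqrt n}+\frac kn\Big).$$
\end{Th}

\subsection{Application to the corners, and optimality}
Let $U_t^{[p]}$ be the upper left $p\times p$ corner of $U_t$, seen as a vector of $\R^{2p^2}$.

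\begin{Th}\label{corner}
Uniformly in $n\ge n_0$, $3\le p\le n$ and $t>0$,
$$\Delta\big(U_t^{[p]}\big)\asymp\min\Big(1,\ e^{-t/2}\frac{p^{3/2}}{\sqrt n}+\frac{p^2}n\Big).$$
\end{Th}

\begin{rmq}
It follows that for $n\ge n_0$ and all $k\ge18$, the bounds on $\Delta$ in Theorems \ref{main} and \ref{onetime}, truncated at $1$, are optimal up to the constant. At time $t$, all families of $k$ statistics are asymptotically Gaussian if and only if $k=o(\min(n,e^{2t/3}n^{2/3}))$. The Haar threshold is reached at $t=\frac12\log n$. These are worst case thresholds, and particular families may stay Gaussian beyond them.
\end{rmq}

\section{Proofs}

Since $\Delta\le1$, we assume throughout that $n$ is large.

\subsection{Preliminaries on It\^o calculus}
a) We shall use the rules
$$\ud H\,P\,\ud H=\tr(P)I\,\ud t,\qquad\Tr(P\,\ud H)\Tr(Q\,\ud H)=\tr(PQ)\,\ud t.$$
For a random matrix or number $Y$, we write $Y=O(x)$ if the $L^p$ norm of $\|Y\|$ is at most $C_px$ for every fixed $p$. We write $Y=O^*(x)$ if its $L^{mn}$ norm is at most $C_mx$ for every fixed integer $m$. Both relations can be multiplied and integrated, by the inequalities of H\"older and Minkowski, and the second implies the first.

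\begin{lem}\label{bdg}
Let $P,Q$ be adapted and let $a\in L^2(\R_+)$ be deterministic. If $\tr(P_sP_s^*)^{1/2}=O(a_s)$, then $\int\Tr(P\,\ud H)=O(\|a\|_{L^2})$. If $\|P_s\|\|Q_s\|=O^*(a_s)$, then $\int P\,\ud H\,Q=O^*(\|a\|_{L^2})$.
\end{lem}

\begin{proof}
The first claim is the Burkholder--Davis--Gundy inequality, whose constant in $L^p$ is at most $C\sqrt p$. For unit vectors $x,y$, the bracket of $x^*(\int P\,\ud H\,Q)y$ is at most $n^{-1}\int\|P\|^2\|Q\|^2$. Its $L^{mn}$ norm is therefore at most $C_m\|a\|_{L^2}$. The operator norm is at most twice a maximum over $9^{4n}$ pairs $(x,y)$, and this maximum costs a factor at most $9^4$ in $L^{mn}$.
\end{proof}

b) Let $N_t=i\int_0^t\ud H\,U$ and $\omega_s=\min(1,\sqrt s)$. Let $\mathcal H$ be the space of compactly supported $f=(f_1,f_2):\R_+\to\R^2$ with $f_1/\omega$ and $f_2$ bounded. We write $\|f\|$ for the $L^2$ norm. With $g=\frac12(f_1/\omega-if_2)$, define the Hermitian matrix
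$$X(f)=\int\frac{f_1}\omega\,\ud\Re N+\int f_2\,\ud\Im N=2\Re\int g\,\ud N.$$
The weight $\omega$ compensates for the degeneracy near time zero. Since $\ud U=\ud N-\frac12U\,\ud t$, we have
\begin{equation}\label{U}
U_s=e^{-s/2}I+X(\varphi_s^1)+iX(\varphi_s^2),
\end{equation}
where $\varphi^1_s(r)=e^{-(s-r)/2}(\omega_r,0)$ and $\varphi^2_s(r)=e^{-(s-r)/2}(0,1)$ for $r\le s$, and both vanish for $r>s$. Note that $\|\varphi_s^1\|\asymp\omega_s^2$ and $\|\varphi_s^2\|\asymp\omega_s$.

For $f,f',f''\in\mathcal H$, with $g'$ associated with $f'$, set
\begin{align*}
B(f,f')&=\int b_s\,\ud s,\qquad b_s=\frac{1-e^{-s}}{2\omega_s^2}f_1f_1'(s)+\frac{1+e^{-s}}2f_2f_2'(s),\\
q_s(f,f')&=-2e^{-s/2}\big(\Re(gg')(s)\,\varphi_s^1-\Im(gg')(s)\,\varphi_s^2\big)\in\mathcal H,\\
T(f,f',f'')&=\sum_{\rm cyclic}\int B\big(q_s(f,f'),f''\big)\,\ud s,
\end{align*}
the last sum being over the three cyclic permutations of the arguments. The forms $B$ and $T$ are symmetric, and $B(f,f)\asymp\|f\|^2$. We also have
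\begin{equation}\label{gg}
|\Re(gg')|\le\frac{|f||f'|}{\omega^2},\quad|\Im(gg')|\le\frac{|f||f'|}\omega,\quad\|q_s(f,f')\|\le Ce^{-s/2}|f(s)||f'(s)|.
\end{equation}

\begin{lem}\label{mom}
For $f,f',f''\in\mathcal H$ of norm at most one,
\begin{enumerate}
\item[(a)] $X(f)=O^*(1)$ and $\tr X(f)=O(1/n)$;
\item[(b)] $\tr X(f)X(f')=B(f,f')+O(1/n)$;
\item[(c)] $\tr X(f)X(f')X(f'')=T(f,f',f'')+O(1/n)$.
\end{enumerate}
The same estimates hold with $X(\cdot)^0$ in place of $X(\cdot)$.
\end{lem}

\begin{proof}
By Lemma \ref{bdg}, $U_s-I=O^*(\omega_s)$. Now $\ud X(f)=\ud H\,\Phi+\Phi^*\ud H$, where
$$2\Phi=if_1(U-I)/\omega+f_2U=O^*(|f|).$$
Lemma \ref{bdg} then gives (a). It also shows that the martingale parts in (b) and (c) are $O(1/n)$.

We have $\ud N\,\ud N=-\tr(U)U\,\ud s$ and $\ud N\,\ud N^*=\ud N^*\ud N=I\,\ud s$, so that
$$\ud X(f)\,\ud X(f')=\big[2\Re(g\overline{g'})I-2\Re\big(gg'\tr(U_s)U_s\big)\big]\ud s.$$
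By \eqref{U} and (a), the matrix $(\tr U_s-e^{-s/2})U_s$ has real part $O(\omega_s^2/n)$ and imaginary part $O(\omega_s/n)$. Using \eqref{gg} and \eqref{U}, we get
$$\ud X(f)\,\ud X(f')=\big[b_sI+X(q_s(f,f'))+O(|f(s)||f'(s)|/n)\big]\ud s.$$
Taking the trace and using (a) gives (b). The drift in (c) is the cyclic sum of the terms $\tr[\ud X(f)\,\ud X(f')\,X(f''1_{[0,s]})]$. Since $q_s$ is supported in $[0,s]$, (c) follows from (a) and (b). The last assertion follows from (a).
\end{proof}

\subsection{Preliminaries on quadratic forms of a Haar matrix}
Let $W$ be Haar distributed on $\Un$. Let $\mathcal L\psi(W)=\frac12\sum_h\partial_s^2\psi(e^{ish}W)|_{s=0}$, where $h$ runs over an orthonormal basis of the Hermitian matrices for $n\Tr(AB)$. Let $\Gamma$ be the carr\'e du champ, so that $\E[\psi\,\mathcal L\psi']=-\E\Gamma(\psi,\psi')$.

We let $A\otimes X$ act on matrices by $W\mapsto AWX$, and consider self-adjoint operators
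$$\bX=\sum_aA_a\otimes X_a=\sum_{x,y}E_{xy}\otimes X^{xy},$$
with $A_a,X_a$ Hermitian. Put $\bX\circ\bY=\frac12(\bX\bY+\bY\bX)$ and
\begin{gather*}
\ell_\bX(W)=\Tr(W^*\bX(W))=\sum_a\Tr(A_aWX_aW^*),\\
\langle\bX,\bY\rangle=\sum_{x,y}\tr(X^{xy}Y^{yx}),\qquad\nu(\bX)=\Big(\sum_{x,y}\|X^{xy}\|^2\Big)^{1/2}.
\end{gather*}
The map $\bX\mapsto\bX^0=\sum A_a^0\otimes X_a^0$ is an orthogonal projection, and we call $\bX$ {\it centered} if $\bX=\bX^0$. By the Cauchy--Schwarz inequality,
$$|\bX(P)|\le\nu(\bX)|P|,\qquad\nu(\bX\circ\bY)\le\nu(\bX)\nu(\bY),\qquad\nu(\bX^0)\le4\nu(\bX),$$
and $\langle\bX,\bX\rangle\le\nu(\bX)^2$. For centered $\bX,\bY$, direct computation and Schur orthogonality give
\begin{equation}\label{schur}
\mathcal L\ell_\bX=-\ell_\bX,\qquad\E\ell_\bX\ell_\bY=\frac n{n^2-1}\langle\bX,\bY\rangle.
\end{equation}

\begin{lem}\label{gamma}
For centered $\bX,\bY$,
$$n\Gamma(\ell_\bX,\ell_\bY)=\langle\bX,\bY\rangle+\ell_{(\bX\circ\bY)^0}+r,$$
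where $r$ is a polynomial of degree at most $4$ in $W,\overline W$ with $\|r\|_2\le C\nu(\bX)\nu(\bY)/n$.
\end{lem}

\begin{proof}
Let $P=\bX(W)W^*$ and $Q=\bY(W)W^*$. The derivative of $\ell_\bX$ in the direction $h$ is $2\Tr(h\Im P)$. Hence
$$n\Gamma(\ell_\bX,\ell_\bY)=2\Tr(\Im P\,\Im Q)=\Re\Tr(P^*Q)-\Re\Tr(PQ).$$
The first term is $\ell_{\bX\circ\bY}=\langle\bX,\bY\rangle+\ell_{(\bX\circ\bY)^0}$.

We bound $\E|\Tr PQ|^2$ by the Weingarten formula \cite{CS}. Consider a product of traces in which $A_1,\dots,A_4$ alternate with $WX_1W^*,\dots,WX_4W^*$. Its expectation is
$$\sum_{\sigma,\pi\in S_4}w_{\sigma,\pi}\Tr_\sigma(A_1,\dots,A_4)\Tr_\pi(X_1,\dots,X_4),\qquad|w_{\sigma,\pi}|\le Cn^{-4},$$
where $\Tr_\sigma$ is the product of the traces along the cycles of $\sigma$. As $\bX,\bY$ are centered, the terms in which $\sigma$ or $\pi$ has a fixed point vanish. In the other terms, expand the operators in the form $\sum E_{xy}\otimes X^{xy}$. Since $\pi$ has at most two cycles, $|\Tr_\pi|$ is at most $n^2$ times the product of the operator norms of the four blocks. Summing against $\Tr_\sigma$ gives a product of traces, each containing at least two of the matrices $(\|X^{xy}\|)_{x,y}$, $(\|Y^{xy}\|)_{x,y}$. This product is at most $\nu(\bX)^2\nu(\bY)^2$.
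\end{proof}

Given centered $\bX_1,\dots,\bX_k$, define recursively
$$\bX_{i_1\dots i_mj}=(\bX_{i_1\dots i_m}\circ\bX_j)^0,\qquad K^{(m+1)}_{i_1\dots i_mj}=\langle\bX_{i_1\dots i_m},\bX_j\rangle,$$
and let $S_m=n^{1-m}\sum\langle\bX_{i_1\dots i_m},\bX_{i_1\dots i_m}\rangle$.

\begin{prop}\label{haar}
Suppose that $\nu(\bX_\theta)\le\beta|\theta|$ for all $\theta\in\R^k$, and let $Y=(\sqrt n\,\ell_{\bX_i})_{i\le k}$. For every symmetric tensor $\kappa$, we have $\|\Law(Y)-\gamma_\kappa\|_\var\le C_\beta\,\eta$, where
$$\eta=|K^{(2)}-I|+\Big|\frac{2K^{(3)}}{\sqrt n}-\kappa\Big|+|\kappa|^2+\frac kn+\min\Big(\frac{k^{3/2}}n,\frac{|K^{(4)}|}n+\sqrt{S_4}\Big).$$
\end{prop}

\begin{proof}
In this proof constants depend on $\beta$. The left side is at most $2+|\kappa|$, so we may assume that $\eta$ is below a small constant. Then $k/n$ is small, $n$ is large and $|\kappa|\le1$. Put $\tau_{ij}=\Gamma(Y_i,Y_j)$ and $M=\tau-I$. By \eqref{schur}, $\E\tau=\frac{n^2}{n^2-1}K^{(2)}$, so $|\E M|\le C\eta$.

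{\it Step I: the matrix $M$ is small in operator norm.} By \cite[Cor.~17]{MM13}, an $L$-Lipschitz function on $(\Un,|\cdot|)$ deviates from its mean by more than $u$ with probability at most $2e^{-nu^2/(12L^2)}$. Fix a unit vector $\theta$ and put $P=\bX_\theta(W)W^*$, so that $\tau_\theta:=\theta^{T}\tau\theta=2|\Im P|^2\le Cn$. The function $|P|=|\bX_\theta(W)|$ is $\beta$-Lipschitz, and $\E|P|^2\le\beta^2$. Thus $\Omega=\{|P|\le2\beta\}$ has probability at least $1-2e^{-cn}$. On $\Omega$, the map $P$ is $3\beta$-Lipschitz, so $\tau_\theta$ is bounded by $C$ and $C$-Lipschitz. Extending it from $\Omega$ to $\Un$ with the same bounds, we get
$$\Pp(|\tau_\theta-\E\tau_\theta|>u)\le Ce^{-cnu^2}\qquad(0\le u\le1).$$
In particular $\|\tau_\theta-\E\tau_\theta\|_2\le C/\sqrt n$. A net of $9^k$ unit vectors gives
\begin{equation}\label{op}
\Pp(\|M\|>1/4)\le e^{-cn},\qquad\big\|\|M\|\big\|_4\le C\big(\eta+\sqrt{k/n}\big).
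\end{equation}
Moreover $\E Y_\theta^4=3\E Y_\theta^2\tau_\theta$, whence $\|Y_\theta\|_4\le C$.

{\it Step II: smoothing.} For a Lipschitz tensor-valued function $Q$ of $W$, define, by contracting the last index,
$$J_0Q=\sum_l\big(Q_{\cdot l}Y_l-\Gamma(Q_{\cdot l},Y_l)\big).$$
Since $\mathcal LY=-Y$, we have
\begin{equation}\label{ibp}
\E[\psi\,J_0Q]=\E\sum_lQ_{\cdot l}\,\Gamma(Y_l,\psi).
\end{equation}
Let $\chi$ be a fixed Lipschitz function of $\|M\|$ with values in $[0,1]$, equal to $1$ below $1/4$ and to $0$ above $1/2$. For smooth $\phi$ with $|\phi|\le1$ and for $x\in\R^k$, \eqref{ibp} gives
$$\E[\chi\,(\phi(Y+x)-\phi(Y))]=\int_0^1\E[\phi(Y+sx)J_0(\chi\tau^{-1}x)]\,\ud s.$$
The entries of $Y$ and $\tau$, and their gradients, are bounded by a fixed power of $n$. Hence $|J_0(\chi\tau^{-1}x)|\le n^{C_1}|x|$ for some constant $C_1\ge0$. Put $\eps=n^{-C_1-2}$ and $Y'=Y+\eps Z$. With \eqref{op}, we obtain
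\begin{equation}\label{smooth}
\|\Law(Y)-\Law(Y')\|_\var\le C/n.
\end{equation}

{\it Step III: removing derivatives.} Fix a smooth compactly supported $v:\R^k\to\R^k$ with $\|v(Y')\|_2\le1$. For a function $Q$ of $W$ with values in the tensors of order $m$, set
$$\Lambda_m(Q)=\E\sum Q_{i_1\dots i_m}\,\partial_{i_2}\cdots\partial_{i_m}v_{i_1}(Y').$$
We claim that
\begin{equation}\label{key}
|\Lambda_m(Q)|\le C\|Q\|_2\quad\text{if $m\le4$ and $Q$ is a polynomial of degree at most $6$.}
\end{equation}
For $m\le4$ and any $Q$, Gaussian integration by parts in $Z$ gives the crude bound $|\Lambda_m(Q)|\le C\eps^{1-m}\|Q\|_2$. By \eqref{ibp}, we also have
\begin{equation}\label{shift}
\Lambda_m(J_0Q)=\Lambda_{m+1}(Q\tau),
\end{equation}
where matrices act on the last index.

The scalar polynomials of degree at most $d$ in $W,\overline W$ form a translation invariant space of dimension at most $(2n^2+1)^d$. Its reproducing kernel is constant on the diagonal, so $\sup|Q|\le(2n^2+1)^{d/2}\|Q\|_2$, also for tensor-valued $Q$. On this space $-\mathcal L\le d^2/2$. Indeed, $-\mathcal L$ acts on a tensor product of $d$ copies of $W$ or $\overline W$ as $\frac12\sum_h(h_1+\dots+h_d)^2$, where $h_r$ is $h$ or $-\overline h$ in the $r$-th factor, and $\sum_hh^2=I$. If $Q$ has degree at most $d\le\sqrt n$, it follows that
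\begin{equation}\label{bern}
\|QM\|_2\le\tfrac13\|Q\|_2,\qquad\|J_0Q\|_2\le(d+2)\|Q\|_2.
\end{equation}
The first bound comes from \eqref{op}, $\|M\|\le Cn$ and the bound on $\sup|Q|$. For the second, $P=J_0Q$ has degree at most $d+2$, and \eqref{ibp} gives
$$\|P\|_2^2\le\big(\E\langle Q,Q\tau\rangle\big)^{1/2}\big(\E\Gamma(P,P)\big)^{1/2}\le\sqrt{4/3}\,\|Q\|_2\,\frac{d+2}{\sqrt2}\|P\|_2.$$

Let $R\le C\log n$ satisfy $3^{-R}\le\eps^3$, and put $JQ=\sum_{r<R}J_0(Q(-M)^r)$. By \eqref{shift},
$$\Lambda_{m+1}(Q)=\Lambda_m(JQ)+\Lambda_{m+1}(Q(-M)^R).$$
For $m\le3$ and $Q$ of degree at most $C\log n$, the last term is at most $C\|Q\|_2$, by the crude bound and \eqref{bern}. If $Q$ has degree at most $6$ and $a\le3$, expanding $J^a$ and using \eqref{bern} gives
$$\|J^aQ\|_2\le C\|Q\|_2\sum_{r_1,\dots,r_a\ge0}(1+r_1+\dots+r_a)^a\,3^{-r_1-\dots-r_a}\le C\|Q\|_2.$$
Descending to $m=1$, where $|\Lambda_1(\cdot)|\le\|\cdot\|_2$, proves \eqref{key}.

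{\it Step IV: the expansion.} Let $Y^{(m)}$ be the tensor with entries $n^{1-m/2}\ell_{\bX_{i_1\dots i_m}}$, so that $Y^{(1)}=Y$. By \eqref{schur}, $\|Y^{(m)}\|_2^2\le2S_m$, and $S_3\le Ck^3/n^2$. For $m\le3$, Lemma \ref{gamma} gives
$$\Gamma(Y^{(m)},Y)=n^{(1-m)/2}K^{(m+1)}+Y^{(m+1)}+r^{(m+1)},$$
with $\|r^{(m+1)}\|_2\le C(k/n)^{(m+1)/2}$. Since $\mathcal LY^{(m)}=-Y^{(m)}$, we have $\Lambda_m(Y^{(m)})=\Lambda_{m+1}(\Gamma(Y^{(m)},Y))$. We use these relations for $m=1,2$ and apply \eqref{key}. This yields
$$|\Lambda_2(M)-\tfrac12\Lambda_3(\kappa)-\Lambda_3(Y^{(3)})|\le C\eta.$$
By \eqref{key}, $|\Lambda_3(Y^{(3)})|\le Ck^{3/2}/n$. Using the relations for $m=3$ instead, it is also at most $C(|K^{(4)}|/n+\sqrt{S_4}+k/n)$. Hence it is at most $C\eta$.

Let $w=\nabla\Psi_\kappa$, so that $2w_i(x)=\sum_{j,l}\kappa_{ijl}(x_jx_l-\delta_{jl})$. Let $(\kappa:M)_i=\sum_{j,l}\kappa_{ijl}M_{jl}$. Then $J_0\kappa=\kappa Y$ and $J_0(\kappa Y)=2w(Y)-\kappa:M$. Two applications of \eqref{shift} give
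$$\Lambda_3(\kappa)=2\Lambda_1(w(Y))-\Lambda_1(\kappa:M)-\Lambda_2((\kappa Y)M)-\Lambda_3(\kappa M).$$
The last three arguments have $L^2$ norm at most $C|\kappa|(\eta+\sqrt{k/n})\le C\eta$. For $\kappa M$ and $(\kappa Y)M$, this follows from \eqref{op} and from $\|\kappa Y\|_4\le C|\kappa|$, a consequence of Step I. For $\kappa:M$, the mean is at most $C|\kappa|\eta$. To bound the fluctuation, diagonalize each matrix $\kappa_i=(\kappa_{ijl})_{j,l}$. The sum of the moduli of its eigenvalues is at most $\sqrt k|\kappa_i|$, and $\|\tau_\theta-\E\tau_\theta\|_2\le C/\sqrt n$ for each eigenvector $\theta$.

This bound on $\kappa:M$ and \eqref{bern} also give $\|w(Y)\|_2\le C|\kappa|$. Moreover $\|w(Y')-w(Y)\|_2\le C\eps\sqrt k\,|\kappa|$. Altogether,
\begin{equation}\label{exp}
|\Lambda_2(M)-\E[w(Y')\cdot v(Y')]|\le C\eta,\qquad\|w(Y')\|_2\le C|\kappa|.
\end{equation}

{\it Step V: conclusion.} Write $\Law(Y')=\rho\gamma$, with $\rho$ smooth and positive. Then
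$$\int v\cdot\nabla\rho\,\ud\gamma=\E[Y'\cdot v(Y')-\operatorname{div}v(Y')]=\Lambda_2(M)+\eps\,\E[Z\cdot v(Y')].$$
Taking the supremum over $v$ in \eqref{exp} gives $\|\nabla\log\rho-w\|_{L^2(\rho\gamma)}\le C\eta$. The Gaussian Poincar\'e inequality, applied to $\sqrt\rho$, then gives $\|\sqrt\rho-1\|_{L^2(\gamma)}\le C(\eta+|\kappa|)$. Consequently
\begin{align*}
\|\nabla\rho-w\|_{L^1(\gamma)}&\le C\eta+\|\sqrt\rho-1\|_{L^2(\gamma)}\|(\sqrt\rho+1)w\|_{L^2(\gamma)}\\
&\le C\eta+C(\eta+|\kappa|)|\kappa|\le C\eta.
\end{align*}
Apply the inequality $\|\psi-\int\psi\,\ud\gamma\|_{L^1(\gamma)}\le\sqrt{\pi/2}\,\|\nabla\psi\|_{L^1(\gamma)}$ of Maurey and Pisier \cite{P} to $\psi=\rho-\Psi_\kappa$. Together with \eqref{smooth}, this ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first bound some sums of traces. Call a family $(A_i)_{i\le k}$ in a Hilbert space {\it bounded} if $|A_\theta|\le C|\theta|$ for all $\theta\in\R^k$. Its Gram matrix then has operator norm at most $C$ and Euclidean norm at most $C\sqrt k$.

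\begin{lem}\label{tri}
{\rm(a)} Let $(A_i)$, $(A_i')$ be bounded families of square integrable matrix-valued functions. Let the family of matrices $(A_i''(s))$ be bounded, uniformly in $s$. Then
$$\sum_{i,j,l}\Big|\int\Tr\big(A_i(s)A'_j(s)A''_l(s)\big)\ud s\Big|^2\le Ck^{3/2}.$$
{\rm(b)} For four bounded families of matrices,
$$\sum_{i,j,l,m}|\Tr A^1_iA^2_jA^3_lA^4_m|^2\le Ck^2,\qquad\sum_{i,j,l,m}|A^1_iA^2_jA^3_lA^4_m|^2\le Ck^3.$$
\end{lem}

\begin{proof}
Here $\otimes$ is the Kronecker product. Put $\mathcal A(s,s')=\sum_iA_i(s)\otimes\overline{A_i(s')}$, and define $\mathcal A',\mathcal A''$ likewise. The sum in (a) equals $\iint\Tr(\mathcal A\mathcal A'\mathcal A'')$, which is at most $\iint|\mathcal A||\mathcal A'||\mathcal A''|$. Now $\iint|\mathcal A|^2$ is the squared Euclidean norm of the Gram matrix of $(A_i)$, so it is at most $Ck$, and similarly for $\mathcal A'$. Also $|\mathcal A''(s,s')|^2$ is the scalar product of two Gram matrices, hence at most $Ck$. The Cauchy--Schwarz inequality gives (a).

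The first sum in (b) is likewise $\Tr(\mathcal A^1\mathcal A^2\mathcal A^3\mathcal A^4)\le Ck^2$. The second is $\Tr(P\,\Phi_2\Phi_3(Q))$, where $P=\sum A_i^{1*}A_i^1$, $Q=\sum A_i^4A_i^{4*}$ and $\Phi_r(V)=\sum A_i^rVA_i^{r*}$. We have $|P|,|Q|\le Ck$. The matrix of $\Phi_r$ is $\mathcal A^r$, so its norm is at most $C\sqrt k$.
\end{proof}

Next we treat the statistics that are invariant under conjugation.

\begin{lem}\label{trace}
Let $f^1,\dots,f^k\in\mathcal H$ be such that $G=(\Tr X(f^i))_{i\le k}$ is standardized. Then $\|\Law(G)-\gamma\|_\var\le Ck^{3/2}/n$ and $|\E G_iG_jG_l|\le C/n$.
\end{lem}

\begin{proof}
We have $\Tr X(f)=\int\Tr(u\,\ud H)$, where, by \eqref{U},
$$u(s)=2\Re(igU_s)=f_2e^{-s/2}I+X(z_s),\qquad z_s=f_2(s)\varphi_s^1-f_1(s)\varphi_s^2/\omega_s.$$
Note that $f_2(s)^2e^{-s}+\|z_s\|^2\asymp|f(s)|^2$. By Lemma \ref{mom}, $u(s)=O^*(|f(s)|)$ and $\E(\Tr X(f))^2\asymp\|f\|^2$. Hence $\|f^i\|\le C$. Let $u_i,g_i$ correspond to $f^i$. Lemma \ref{mom} also shows that $\int\tr(u_iu_j)\,\ud s$ is a deterministic number plus $O(1/n)$.

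Let $\partial_j$ be the Malliavin derivative in the adapted direction $\dot H=u_j/n$. All the variables below are Malliavin smooth, since the functions $g_i$ are bounded with compact support. The duality and commutation formulas \cite[Sect.~1.3]{N} read, for adapted $P$,
$$\E\,\partial_j\Phi=\E[\Phi G_j],\qquad\partial_j\int\Tr(P\,\ud H)=\int\tr(Pu_j)\,\ud s+\int\Tr(\partial_jP\,\ud H).$$
As $u_j(r)$ commutes with $U_r$,
$$\partial_jU_s=\frac inU_s\int_0^sU_r^*u_j(r)U_r\,\ud r=\frac inU_sa_j(s),\qquad a_j(s)=\int_0^su_j(r)\,\ud r.$$
In particular $\partial_ju_i=-\frac2n\Re(g_iUa_j)$. We claim that, uniformly in $s$,
\begin{equation}\label{a}
a_j(s)=O^*(\omega_s),\qquad\partial_la_j(s)=-\frac2n\Re\int_0^sg_jUa_l\,\ud r=O^*(\omega_s/n).
\end{equation}
For $s\le1$, this follows from $|g_j|\le|f^j|/\omega$ and the Cauchy--Schwarz inequality. For $s>1$, let $b(r)=\int_r^se^{-(y-r)/2}g_j(y)\,\ud y$. Then $|b(1)|\le C$ and $\|b\|_{L^2(1,s)}\le C$. For an adapted, absolutely continuous $a$, It\^o's formula for $bUa$ gives
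$$\int_1^sg_jUa\,\ud r=b(1)U_1a(1)+\int_1^sb\,\ud N\,a+\int_1^sbU\dot a\,\ud r.$$
By Lemma \ref{bdg}, this is $O^*(1)$, first for $a=I$ and then for $a=a_l$. This proves \eqref{a}.

It follows that $\partial_ju_i=O(|f^i|/n)$ and $\partial_l\partial_ju_i=O(|f^i|/n^2)$. Put
$$\tau_{ij}=\partial_jG_i=\int\tr(u_iu_j)\,\ud s+\int\Tr(\partial_ju_i\,\ud H),\qquad M=\tau-I.$$
By duality $\E M=0$, so $M_{ij}=O(1/n)$. Furthermore
$$\partial_l\tau_{ij}=\int\tr(u_j\partial_lu_i+u_i\partial_lu_j+u_l\partial_ju_i)\,\ud s+\int\Tr(\partial_l\partial_ju_i\,\ud H)=O(1/n).$$
The bound on the third moments follows from $\E G_iG_jG_l=\E[M_{il}G_j+M_{jl}G_i]$.

Let $\phi$ be smooth with bounded derivatives and $|\phi|\le1$. By Mehler's formula, Stein's equation $\operatorname{div}v-x\cdot v=\phi-\E\phi(Z)$ has a smooth solution with bounded derivatives and $|v|\le\pi/2$. Let $\chi$ be a fixed smooth function of $|M|$ with values in $[0,1]$, equal to $1$ below $1/4$ and to $0$ above $1/2$. Let $Q=\chi\tau^{-1}$. Since $\sum_{i,j}Q_{ji}\partial_j[v_i(G)]=\chi\operatorname{div}v(G)$, duality gives
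$$\E[\chi\,(\phi(G)-\E\phi(Z))]=\E[v(G)\cdot\xi],\qquad\xi_i=\sum_j\big((Q_{ji}-\chi\delta_{ji})G_j-\partial_jQ_{ji}\big).$$
In $\partial_j(\tau^{-1})=-\tau^{-1}(\partial_j\tau)\tau^{-1}$, write the left factor as $I+(\tau^{-1}-I)$. On the support of $\chi$ we have $|\tau^{-1}-I|\le2|M|\le1$. Therefore
$$|\xi|\le C\Big(|M||G|+\big|(\partial_l\tau_{ij})_{i,j,l}\big|+\Big|\Big(\sum_j\partial_j\tau_{ji}\Big)_i\Big|\Big).$$
Each of the three terms has expectation at most $Ck^{3/2}/n$, and $\E(1-\chi)\le Ck/n$. This proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $k\le n^{2/3}$ and, up to an affine map, that $F$ is standardized. Steps I and II only use $k\le n$.

{\it Step I: decomposition.} By \eqref{U}, a centered linear statistic is the sum of a {\it trace statistic} $\Tr X(f)$ and of a {\it traceless statistic} $\sqrt n\sum_a\Tr(A_aX(f^a))$, with $A_a$ Hermitian and traceless. Replace $U$ by $WUW^*$, where $W$ is Haar distributed and independent of $U$. This preserves the law of the path and leaves the trace statistics unchanged. The traceless statistic becomes $\sqrt n\,\ell_\bX(W)$, where
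$$\bX=\sum_aA_a\otimes X(f^a)^0,\qquad X^{xy}=X(f^{xy})^0,\qquad f^{xy}=\sum_a(A_a)_{xy}f^a.$$
Here and below, $X$, $B$ and $T$ are extended by complex linearity. A traceless statistic has mean zero given $U$, so the two kinds of statistics are uncorrelated.

Choose orthonormal bases $Y$ and $G$ of the spans of the traceless parts and of the trace parts of the $F_i$. Each has at most $k$ elements, $(Y,G)$ is standardized, and $F=\Pi(Y,G)$ for a matrix $\Pi$ with $\Pi\Pi^T=I$. Let $\bX_i$ and $f_i^{xy}$ correspond to $Y_i$.

{\it Step II: the hypotheses of Proposition \ref{haar}.} By \eqref{schur} and Lemma \ref{mom}(b), the variance of a traceless statistic is $\asymp\sum_{x,y}\|f^{xy}\|^2$. Thus
\begin{equation}\label{bessel}
\sum_{x,y}\|f_\theta^{xy}\|^2\le C|\theta|^2.
\end{equation}
By Lemma \ref{mom}(a) and Minkowski's inequality, $\nu(\bX_\theta)=O^*(|\theta|)$. A net of at most $5^n$ points shows that $\sup_{|\theta|=1}\nu(\bX_\theta)$ is bounded in $L^n$. This supremum is therefore at most a universal $\beta$, outside an event of probability at most $e^{-n}$.

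We have
$$K^{(2)}_{ij}=\sum_{x,y}\tr(X_i^{xy}X_j^{yx}),\qquad K^{(3)}_{ijl}=\Re\sum_{x,y,z}\tr(X_l^{zx}X_j^{yz}X_i^{xy}).$$
By \eqref{bessel}, the sums $\sum\|f_i^{xy}\|\|f_j^{yx}\|$ and $\sum\|f_i^{xy}\|\|f_j^{yz}\|\|f_l^{zx}\|$ are at most $C$. Since $\E K^{(2)}=(1-n^{-2})I$, Lemma \ref{mom} gives
\begin{equation}\label{K}
K^{(2)}_{ij}=\delta_{ij}+O(1/n),\qquad\frac{2K^{(3)}_{ijl}}{\sqrt n}=\bar\kappa_{ijl}+O(n^{-3/2}),
\end{equation}
where $\bar\kappa$ is the deterministic symmetric tensor
\begin{equation}\label{kbar}
\bar\kappa_{ijl}=\frac2{\sqrt n}\Re\sum_{x,y,z}T(f_i^{xy},f_j^{yz},f_l^{zx}).
\end{equation}

Write $q_s(f,f')=\sum_{a,b=1}^2f_a(s)f'_b(s)q_s^{ab}$, where $\|q_s^{ab}\|\le C$ by \eqref{gg}. The sum in \eqref{kbar} then splits into twelve terms of the form considered in Lemma \ref{tri}(a), up to cyclic permutations of $i,j,l$. In each of them, $A_i(s)$ and $A_j'(s)$ are the matrices formed by one component of $f_i^{xy}(s)$ and of $f_j^{yz}(s)$, and $A_l''(s)_{zx}=B(q_s^{ab},f_l^{zx})$. These families are bounded by \eqref{bessel}. Hence $|\bar\kappa|\le Ck^{3/4}/\sqrt n$.

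{\it Step III: conclusion.} Apply Proposition \ref{haar} conditionally on $U$, with $\kappa=\bar\kappa$. By \eqref{K}, $\E\eta\le Ck^{3/2}/n$. As $G$ is a function of $U$, Lemma \ref{trace} gives
\begin{equation}\label{joint}
\|\Law(Y,G)-\gamma_{\bar\kappa}\otimes\gamma\|_\var\le Ck^{3/2}/n.
\end{equation}

Let $\kappa'$ be the tensor of the third moments of $(Y,G)$. Write $\E_W$ for the expectation given $U$. By \eqref{schur}, Lemma \ref{gamma} and \eqref{K},
$$\E_WY_iY_jY_l=\E_W[\Gamma(Y_i,Y_j)Y_l+\Gamma(Y_i,Y_l)Y_j]=\bar\kappa_{ijl}+O(1/n).$$
Also $\E_WY_iY_j=\delta_{ij}+O(1/n)$, so $\E Y_iY_jG_l=O(1/n)$. Finally $\E Y_iG_jG_l=0$, and $\E G_iG_jG_l=O(1/n)$ by Lemma \ref{trace}. Thus $\kappa'$ differs from $\bar\kappa$, extended by zero, by at most $Ck^{3/2}/n$ in Euclidean norm. So \eqref{joint} holds with $\gamma_{\kappa'}$ in place of $\gamma_{\bar\kappa}\otimes\gamma$, and $|\kappa'|\le Ck^{3/4}/\sqrt n$.

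Since $\Pi\Pi^T=I$, the image of $\gamma_{\kappa'}$ under $\Pi$ is $\gamma_\kappa$, with $\kappa=\Pi^{\otimes3}\kappa'$, and $|\kappa|\le|\kappa'|$. This proves the second assertion of the theorem. The first follows from $\|\gamma_\kappa-\gamma\|_\var\le|\kappa|$.\hfill$\square$

\subsection{Proof of Theorem \ref{onetime}}
We may assume that $k\le n$ and $e^{-t/2}k^{3/4}\le\sqrt n$. We keep the notation of Steps I and II above. Now $G$ has at most two coordinates, so Lemma \ref{trace} contributes at most $C/n$. Let $\hat\varphi^a=\varphi_t^a/\|\varphi_t^a\|$ and $X_a=X(\hat\varphi^a)^0$. Then
$$\bX_i=A_{i1}\otimes X_1+A_{i2}\otimes X_2,$$
where the $A_{ia}$ are traceless and the families $(A_{ia})_i$ are bounded, by \eqref{bessel}. Formula \eqref{kbar} becomes
\begin{equation}\label{kone}
\bar\kappa_{ijl}=\frac2{\sqrt n}\sum_{a,b,c=1}^2T(\hat\varphi^a,\hat\varphi^b,\hat\varphi^c)\,\Re\Tr(A_{ia}A_{jb}A_{lc}).
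\end{equation}
The coefficients $T(\hat\varphi^a,\hat\varphi^b,\hat\varphi^c)$ are at most $Ce^{-t/2}$ in modulus. This follows from \eqref{gg}, using $|\hat\varphi^a(s)|\le Ce^{-(t-s)/2}1_{s\le t}$ when $t\ge1$. By Lemma \ref{tri}(a),
$$|\bar\kappa|\le Ce^{-t/2}k^{3/4}/\sqrt n.$$

By Lemma \ref{mom}(a), we can assume that $\|X_1\|,\|X_2\|\le C$, at the cost of an event of probability at most $2e^{-n}$. Then $\bX_{ijl}$ and $\bX_{ijlm}$ are sums of a bounded number of terms $P\otimes X'$, where $X'$ does not depend on the indices and $\|X'\|\le C$. The matrix $P$ is obtained from some $A_{ia}$ by successive multiplications, on the left or on the right, by $A_{jb}$, $A_{lc}$ and, in the second case, $A_{md}$. The trace is removed after each multiplication.

In $K^{(4)}$, these removals change each trace of a product of four matrices by at most $C/n$. For example,
$$\Tr\big[((A_{ia}A_{jb})^0A_{lc})^0A_{md}\big]=\Tr(A_{ia}A_{jb}A_{lc}A_{md})-\tr(A_{ia}A_{jb})\Tr(A_{lc}A_{md}).$$
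In $\bX_{ijlm}$, they change $P$ by at most $C/\sqrt n$ in Euclidean norm. Lemma \ref{tri}(b) therefore gives
$$|K^{(4)}|\le C(k+k^2/n)\le Ck,\qquad S_4\le Cn^{-3}(k^3+k^4/n)\le C(k/n)^3.$$
Proposition \ref{haar}, applied conditionally on $U$, and \eqref{K} now yield
\begin{equation}\label{edge}
\|\Law(Y,G)-\gamma_{\bar\kappa}\otimes\gamma\|_\var\le C\big(k/n+|\bar\kappa|^2\big).
\end{equation}
Hence $\Delta(F)\le C(|\bar\kappa|+k/n)$, which is the claim.\hfill$\square$

\subsection{Proof of Theorem \ref{corner}}
The upper bound is Theorem \ref{onetime} with $k=2p^2$. For the lower bound, put $\Delta_p=\Delta(U_t^{[p]})$, $x_p=e^{-t/2}p^{3/2}/\sqrt n$ and $y_p=p^2/n$. The sequence $\Delta_p$ is nondecreasing, and $x_p+y_p$ at most doubles when $p\ge3$ increases by one. It is therefore enough to prove $\Delta_p\ge c(x_p+y_p)$ when $x_p+y_p\le c_1$, for a small constant $c_1$. This condition holds for $p=3$ when $n$ is large.

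{\it Step I: $\Delta_p\ge cx_p-Cy_p$.} Let the $A_i$ be the $\binom p2$ matrices $(E_{xy}+E_{yx})/\sqrt2$, for $x<y\le p$. The statistics $\sqrt n\Tr(A_iX(\hat\varphi^1))$ are linear functions of $U_t^{[p]}$. They are traceless and uncorrelated, with a common variance $\asymp1$. Let $Y$ be their standardization. From the definitions,
$$q_s(\varphi_t^1,\varphi_t^1)=-\tfrac12e^{s/2-t}\varphi_s^1,\qquad B(\varphi_s^1,\varphi_t^1)=\tfrac12e^{-(s+t)/2}(e^s-1-s)$$
for $s\le t$. Hence
$$T(\varphi_t^1,\varphi_t^1,\varphi_t^1)=-\tfrac34e^{-3t/2}\big(e^t-1-t-t^2/2\big).$$
As $\|\varphi_t^1\|\asymp\min(1,t)$, we get $|T(\hat\varphi^1,\hat\varphi^1,\hat\varphi^1)|\asymp e^{-t/2}$ for all $t>0$. Counting triangles gives $\sum_{i,j,l}(\Tr A_iA_jA_l)^2=p(p-1)(p-2)/8$. So $|\bar\kappa|\asymp x_p$ by \eqref{kone}, and \eqref{edge} gives
$$\Delta_p\ge\Delta(Y)\ge\tfrac12\E|\Psi_{\bar\kappa}(Z)|-C(y_p+x_p^2)\ge cx_p-Cy_p.$$

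{\it Step II: $\Delta_p\ge cy_p$ if $t$ exceeds a universal $t_0$.} Let $q=\lfloor p/3\rfloor$, $m=n-q$ and $y=q^2/n\asymp y_p$. Split the first $q$ columns of $U_t$ into the upper $q\times q$ block $S$ and the lower $m\times q$ block $V$. The block $V_1$ formed by the first $2q$ rows of $V$ lies in $U_t^{[p]}$.

By invariance under conjugation, the law of $V$ is invariant under left and right unitary multiplications. The Gaussian matrix $V'$ with the same mean and covariance thus has independent, centered, circular entries, and $\E V^*V=\E V'^*V'=\lambda I$ for some $\lambda$. In law, $V=\Theta(V^*V)^{1/2}$ and $V'=\Theta(V'^*V')^{1/2}$, where $\Theta$ is an independent uniform isometry. Consequently, in law,
$$\log\det V_1^*V_1=\zeta+\xi,\qquad\log\det V_1'^*V_1'=\zeta+\xi',$$
where $\xi=\log\det(V^*V/\lambda)$, $\xi'=\log\det(V'^*V'/\lambda)$, and $\zeta$ is independent of both. For $0<\alpha\le1$, it follows that
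\begin{equation}\label{cf}
2\Delta_p\ge|\E e^{i\alpha\zeta}|\,|\E e^{i\alpha\xi}-\E e^{i\alpha\xi'}|.
\end{equation}

By the Gram--Schmidt procedure, $\xi'$ is distributed as $\sum_{j<q}\log(\mathsf g_{m-j}/m)$, where the $\mathsf g_a$ are independent gamma variables with parameters $a$. Recall that $\E\log\mathsf g_a$ lies between $\log a-1/a$ and $\log a-1/(2a)$, and that $\operatorname{Var}\log\mathsf g_a\le1/(a-1)$. Thus $\E\xi'\le-y/2$ and $\E\xi'^2\le Cy$. Fixing $\alpha$ small enough, we obtain
$$|\E e^{i\alpha\xi'}-1|\ge\alpha y/4.$$
In the same way, $\operatorname{Var}(\zeta+\xi')\le\sum_{j<q}(2q-j-1)^{-1}\le1$. Hence
$$|\E e^{i\alpha\zeta}|\ge|\E e^{i\alpha(\zeta+\xi')}|\ge1/2.$$

Write $S=e^{-t/2}I+S'$. By Lemma \ref{bdg}, the entries of $S'$ are $O(n^{-1/2})$ and $\Tr S'=O(\sqrt{q/n})$. Since $V^*V=I-S^*S$, we have $\lambda\ge1/2$ for $t_0$ large and $c_1$ small. The centered matrix $\Xi=V^*V/\lambda-I$ then satisfies
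$$\E|\Xi|^2+\E(\Tr\Xi)^2\le C(e^{-t}y+y^2).$$
Distinguishing the cases $|\Xi|\le1/2$ and $|\Xi|>1/2$, we see that
$$|e^{i\alpha\xi}-1-i\alpha\Tr\Xi|\le C\big(|\Xi|^2+(\Tr\Xi)^2\big).$$
Therefore $|\E e^{i\alpha\xi}-1|\le C(e^{-t}+y)y$. By \eqref{cf}, $\Delta_p\ge cy$ once $t_0$ is large and $c_1$ is small.

{\it Step III.} For $t\ge t_0$, the two bounds together give $\Delta_p\ge c(x_p+y_p)$. For $t<t_0$, we have $y_p/x_p\le e^{t_0/2}n^{-1/4}$, because $p\le\sqrt n$. Step I alone then gives the same conclusion for $n\ge n_0$.\hfill$\square$

\end{document}
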